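# When is $K(n)^*(BA)$ a permutation module?

Claude

*Autonomous unpublished manuscript*

### *Abstract*

Let a finite group $H$ act on a finite abelian $p$-group $A$, and let $n\ge 2$. We prove that $K(n)^*(BA)$ is a permutation module for $H$ if and only if $A$ is the cokernel of an injective map between $p$-adic permutation lattices for a Sylow $p$-subgroup of $H$, and we identify the module that occurs. As an application we decide, for every prime, height and rank, whether the Morava K-theory of an elementary abelian group $V$ is a permutation module for $GL(V)$, in both the graded and the ungraded sense. This completes work of Leary and Schuster.

## 1. *Introduction*

If a finite group $H$ acts on a finite abelian $p$-group $A$, then the Morava K-theory $K(n)^*(BA)$ is a graded module for $K(n)^*[H]$. Leary and Schuster [13] consider four properties that such a module may have, each of which implies the next:

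1. it is a graded permutation module, that is, $H$ permutes a homogeneous basis;
2. it is a permutation module;
3. it is a direct summand of a permutation module;
4. it is a graded permutation module for a Sylow $p$-subgroup of $H$.

They ask which of these hold when $A=V$ is elementary abelian of rank $d$ and $H=GL(V)$.

The case $n=1$ follows from work of Kuhn [12]. Kriz [9] proved (4) for groups of order $p$, and hence for $d=2$. Leary and Schuster showed that (1) fails for odd $p$. For $p=2$ they settled the case $d=2$, extending calculations of Brunetti. They also disproved (1) for $p=2$ when $d\geq4$ and $n$ has a prime factor at most $d$, and when $d=3$ and $n$ is $2$, $4$, $5$ or a multiple of $3$. For $d\ge3$ and $n\ge2$, their information about (4) comes from five computer calculations with $d=3$. Condition (4) holds for $p=2$ and $n=2,3,4$, and fails for $n=2$ and $p=3,5$. A related phenomenon is the odd-degree Morava K-theory found by Kriz and Lee [10] for the Sylow $p$-subgroup of $GL_4(\mathbf F_p)$, with $p$ odd.

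We give a criterion that applies to every $A$ and $H$, and use it to settle all the remaining cases.

**Definition.** Throughout, $k=\mathbf F_p$, $q=p^n$, $P$ is a Sylow $p$-subgroup of $H$, and $A^*$ is the character group of $A$. A *short resolution* of $A$ over $P$ is an exact sequence of $\mathbf Z_p[P]$-modules
$$0\to \mathbf Z_p[X_1]\to \mathbf Z_p[X_0]\to A\to 0,$$
where $X_0$ and $X_1$ are finite $P$-sets and $\mathbf Z_p$ denotes the $p$-adic integers.

**Theorem 1.1.** *Let $n\geq 2$. For the $H$-module $K(n)^*(BA)$, conditions (2), (3) and (4) are equivalent to one another and to each of the following:*

5. *there is an ungraded $H$-isomorphism $K(n)^*(BA)\cong K(n)^*[A^*\times A^{n-1}]$;*
6. *$A$ has a short resolution over $P$;*
7. *the kernel of $\mathbf Z_p[A]\to A$, $[a]\mapsto a$, is a permutation lattice for $P$.*

*In particular, the validity of these conditions is independent of $n\ge2$.*

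**Theorem 1.2.** *Let $V$ have dimension $d\ge1$ over $\mathbf F_p$, let $H=GL(V)$, and let $n\geq1$.*

*(a) Each of (2), (3) and (4) holds for $K(n)^*(BV)$ if and only if $n=1$, or $d\le 2$, or $(p,d)=(2,3)$. In these cases the module is $K(n)^*[V^*\times V^{n-1}]$.*

*(b) Condition (1) holds if and only if $p=2$ and one of the following is true: $n=1$; $d=1$; or $d=2$ and $n$ is odd.*

The exceptional case in (a) comes from the incidence matrix of the Fano plane. In rank three we can describe all the subgroups that satisfy (2). The next result extends [13, Theorem 1.4], which concerns $n=2$ and $p=3,5$.

**Theorem 1.3.** *Let $d=3$, $n\ge2$ and $H\le GL(V)$. Then $K(n)^*(BV)$ is a permutation module for $H$ if and only if $p=2$ or $p^2$ does not divide $|H|$.*

Three parts of Theorem 1.2 are quoted from [13]: the case $n=1$, part (b) for odd $p$, and part (b) for $p=d=2$. None of our proofs uses a computer.

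Section 2 fixes notation and collects standard facts. Section 3 shows that a short resolution gives a permutation basis. Section 4 proves a statement about restricted enveloping algebras, from which we deduce the converse in Section 5. Section 6 proves Theorems 1.2(a) and 1.3. Section 7 determines the grading and proves Theorem 1.2(b). Section 8 contains examples and a comparison with [13].

## 2. *Preliminaries*

We assume $n\ge2$ unless the contrary is stated. As in [13, §2], we may replace $K(n)^*(BA)$ by the finite-dimensional $k[H]$-module
$$K=K(n)^*(BA)/(v_n-1)=\bigoplus_{j\in\mathbf Z/(q-1)}K^j .$$
Degrees have been halved, so first Chern classes lie in $K^1$.

Let $\Gamma$ be the $p$-typical formal group law over $\Lambda=\mathbf Z_p[[w]]$ with Araki parameters $v_1=w$, $v_n=1$, and all other $v_i$ ($i\geq1$) zero. Modulo $p$ it satisfies
$$[p](x)=wx^p+_\Gamma x^q. \tag{2.1}$$
For a quotient $R$ of $\Lambda$, put $G_R=\operatorname{Hom}(A^*,\Gamma_R)$. This is a finite flat commutative group scheme of order $|A|^n$ with an action of $H$. Write $K_R$ for its coordinate ring. We regard $\mathbf Z_p$ as $\Lambda/(w)$.

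Each $\chi\in A^*$ defines a Chern class $c(\chi)\in K_R$, and Chern classes give a natural isomorphism $K_k\cong K$; see [7, §5]. If $I$ is the augmentation ideal of $K_{\mathbf Z_p}$, then $\chi\mapsto c(\chi)$ induces an equivariant isomorphism
$$A^*\cong I/I^2. \tag{2.2}$$
Indeed, it suffices to check bijectivity for cyclic $A$, where the ring is $\mathbf Z_p[[x]]/([p^m](x))$.

Transitive permutation modules for $P$ over $k$ or $\mathbf Z_p$ are indecomposable. By the Krull–Schmidt theorem, a summand of a finitely generated permutation module for $P$ is therefore a permutation module.

We shall use the Brauer construction [4]. Let $(R,\mathfrak m)$ be a Noetherian local ring with residue field $k$. For an $R[P]$-module $M$ and $Q\le P$, put
$$M(Q)=M^Q\Big/\Big(\mathfrak mM^Q+\sum_{Q'<Q}\operatorname{tr}_{Q'}^Q M^{Q'}\Big).$$
For any $P$-set $Z$, finite or not, this functor takes $R[Z]$ to $k[Z^Q]$ and the product $R^Z$ to $k^{Z^Q}$. It takes algebras to algebras, and it commutes with tensor products of permutation modules.

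**Lemma 2.1.** *Let $M$ be an $R[P]$-module, free of finite rank over $R$, with $M/\mathfrak mM=k[Z]$. If $M^Q\to k[Z]^Q$ is onto for every $Q\le P$, then $Z$ lifts to a permutation basis of $M$.*

*Proof.* Lift one point $z$ of each orbit to an element fixed by the stabilizer of $z$, and apply Nakayama's lemma. ∎

**Lemma 2.2.** *(a) $A$ has a short resolution if and only if $A^*$ does.*

*(b) Conditions (6) and (7) are equivalent.*

*(c) If $P$ is cyclic, then $A$ has a short resolution.*

*Proof.* For (a), apply $\operatorname{Hom}(-,\mathbf Z_p)$.

Let $J$ be the kernel in (7). Permutation lattices have vanishing $H^1$, and $\mathbf Z_p[A]^Q\to A^Q$ is onto. Hence $H^1(Q,J)=0$ for all $Q\le P$. Given a short resolution $L_1\to L_0\to A$, the pullback of $L_0\to A\leftarrow\mathbf Z_p[A]$ maps onto $L_0$ with kernel $J$, and onto $\mathbf Z_p[A]$ with kernel $L_1$. Both extensions split by the Eckmann–Shapiro lemma. Thus $J\oplus L_0\cong L_1\oplus\mathbf Z_p[A]$, and (7) holds. The converse is clear.

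For (c), apply to $J$ the following theorem of Torrecillas and Weigel [16, Theorem A], which is closely related to work of Endo and Miyata [6]. For a cyclic $p$-group $P$, a $\mathbf Z_p[P]$-lattice whose $H^1$ vanishes on every subgroup is a permutation lattice. ∎

## 3. *When $A$ has a short resolution*

The first lemma is a form of a known splitting criterion for permutation complexes; compare Bouc [3] and Symonds [14]. We give a proof because our modules are not finitely generated.

**Lemma 3.1.** *Let $R$ be a finite local ring with residue field $k$. Let $\mathcal C=(\mathcal C_r\to\dots\to\mathcal C_0)$ be a complex of continuous $R[P]$-maps between modules of the form $R^Z$. If $H_i(\mathcal C(Q))=0$ for all $i>0$ and all $Q\leq P$, then $\mathcal C$ is the direct sum of $H_0(\mathcal C)$ and a contractible complex.*

*Proof.* We allow the terms to be topological summands of modules $R^Z$. By induction on $r$, it is enough to split $f:\mathcal C_r\to\mathcal C_{r-1}$.

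Continuous $R$-duality $M\mapsto M^\vee$ takes $R^Z$ to $R[Z]$, and identifies $M(Q)$ with the linear dual of $M^\vee(Q)$. Since $f(Q)$ is injective, $f^\vee(Q)$ is surjective. By induction on $|Q|$ and the nilpotence of $\mathfrak m$, the map $f^\vee$ is surjective on $Q$-fixed points for every $Q$. So every map from a module $R[Z]$ to $\mathcal C_{r-1}^\vee$ lifts through $f^\vee$. As $\mathcal C_{r-1}^\vee$ is a summand of such a module, $f^\vee$ splits. ∎

**Proposition 3.2.** *Let $\mathbf Z_p[X_1]\xrightarrow{\alpha}\mathbf Z_p[X_0]\to A^*$ be a short resolution. Then $K_\Lambda$ is a permutation module for $\Lambda[P]$.*

*Moreover, for $Q\le P$, the $\mathbf Z/(q-1)$-graded ring $K(Q)$ is the quotient of a power series ring over $k$ by a regular sequence. There is one variable of degree $|O|$ for each orbit $O\in X_0/Q$, and one relation of degree $|O|$ for each $O\in X_1/Q$.*

*Proof.* Let $R$ be a nonzero finite quotient of $\Lambda$. The coordinate ring of $\operatorname{Hom}(\mathbf Z_p[X_i],\Gamma_R)$ is the power series ring $S_i$ over $R$ on the set $X_i$. The map $\alpha$ induces an equivariant ring map $S_1\to S_0$, say $y\mapsto c_y$, and
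$$K_R=S_0/(c_y:y\in X_1).$$
For $Y\subseteq X_1$, put $c^Y=\prod_{y\in Y}c_y$.

Let $\mathcal C_j$ be the free $S_0$-module on the chains $\emptyset=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_j\subseteq X_1$, and define
$$\partial[Y_1,\dots,Y_j]=\sum_{i=1}^{j-1}(-1)^i[Y_1,\dots,\widehat{Y_i},\dots,Y_j]+(-1)^jc^{Y_j\setminus Y_{j-1}}[Y_1,\dots,Y_{j-1}].$$
This construction makes sense for any finite family of elements of a commutative ring. For the variables of a polynomial ring, it is a cellular resolution of the ground ring in the sense of [1]. Indeed, its part in the multidegree of a monomial $\mu\ne1$ is the augmented chain complex of the poset of nonempty subsets of the support of $\mu$, and this poset has a largest element. In general, the complex therefore computes the same Tor groups as the Koszul complex. In particular it is exact in positive degrees for a regular sequence.

We have $H_0(\mathcal C)=K_R$. Also $\mathcal C_j=R^Z$, where $Z$ is the $P$-set of pairs consisting of a monomial and a chain. The $Q$-fixed monomials are the monomials in the products $N_O=\prod_{x\in O}x$, so
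$$S_i(Q)=k[[N_O:O\in X_i/Q]].$$
A chain is $Q$-fixed exactly when each of its members is a union of $Q$-orbits. Hence $\mathcal C(Q)$ is the same construction applied to the ring $S_0(Q)$ and the elements $c^O$, for $O\in X_1/Q$.

We claim that these elements form a regular sequence. Since $\alpha$ is a rational isomorphism, $|X_1/Q|=|X_0/Q|$. It thus suffices to show that they generate an ideal of finite codimension. Choose an equivariant map $\beta:\mathbf Z_p[X_0]\to\mathbf Z_p[X_1]$ with $\alpha\beta=p^m$. The induced composite $S_0\to S_1\to S_0$ sends each $x\in X_0$ to $[p^m](x)$. By (2.1), the composite of local homomorphisms
$$S_0(Q)\to S_1(Q)\to S_0(Q)$$
sends each variable to its $q^m$th power. These powers therefore lie in the ideal generated by the $c^O$, which proves the claim.

By Lemma 3.1, $K_R$ is a summand of $S_0$ and $K_R(Q)=H_0(\mathcal C(Q))$. For $R=k$ the $c_y$ are homogeneous of degree one, and we obtain the description of $K(Q)$. Furthermore, $K^\vee$ is a finite-dimensional summand of some $k[Z]$, and so of $k[Z']$ for a finite $P$-subset $Z'$. Thus $K$ is a permutation module for $P$.

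Finally, reduction modulo $\mathfrak m$ is onto on $Q$-fixed points for $S_0$, and hence for its summand $K_R$. An inverse limit of nonempty finite sets is nonempty, so $K_\Lambda^Q\to K^Q$ is onto. Lemma 2.1 completes the proof. ∎

**Corollary 3.3.** *If $A$ has a short resolution over $P$, then $K\cong k[A^*\times A^{n-1}]$ as $k[H]$-modules.*

*Proof.* Let $R=k[[w]]$. By Lemma 2.2(a) and Proposition 3.2, the map $K_R\to K$ has a $k[P]$-linear section. Averaging over $H/P$ gives a $k[H]$-linear section. By Nakayama's lemma, $K_R\cong R\otimes_kK$ as $R[H]$-modules.

Let $\Omega$ be an algebraic closure of $k((w))$. By (2.1), the $p$-divisible group of $\Gamma_R$ has connected part of height one over $\Omega$. It therefore becomes isomorphic to $\mu_{p^\infty}\times(\mathbf Q_p/\mathbf Z_p)^{n-1}$. So $G_R$ becomes, equivariantly, the product of $\operatorname{Spec}\Omega[A^*]$ and the constant group $A^{n-1}$. It follows that
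$$\Omega\otimes_k K\cong\Omega[A^*\times A^{n-1}].$$
The Noether–Deuring theorem gives an isomorphism over $k$. ∎

## 4. *Restricted enveloping algebras*

In this section a *nilpotent pair* is a finite-dimensional $k[P]$-module $M$ with a nilpotent $k[P]$-endomorphism $\phi$. Put
$$u(M)=\operatorname{Sym}(M)/(x^p-\phi(x):x\in M).$$
This is the restricted enveloping algebra of the abelian Lie algebra $M$ with $p$-operation $\phi$. For any basis of $M$, the monomials with exponents less than $p$ form a basis of $u(M)$. Hence $u(M)$ is a permutation module if $M$ is. The converse is the main step towards Theorem 1.1.

**Proposition 4.1.** *If $(M,\phi)$ is a nilpotent pair and $u(M)$ is a permutation module for $P$, then so is $M$.*

We first construct some functors on finite-dimensional permutation modules. For $L=k[X]$, the Brauer quotient
$$\operatorname{Sym}(L)(P)=k[N_O:O\in X/P]$$
is a graded Hopf algebra. It is functorial for all $k[P]$-maps between permutation modules. Each $N_O$ is primitive, because the terms of $\prod_{x\in O}(x\otimes1+1\otimes x)$ are indexed by the subsets of $O$, and only $\emptyset$ and $O$ are fixed by $P$.

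Let $\Psi(L)$ be the space of primitive elements, and let $F$ be the $p$th power operator on it. The primitives are the additive polynomials in the $N_O$, so $\Psi(L)$ is the free $k[F]$-module on the $N_O$. It is positively graded, and $F$ multiplies degrees by $p$. The functor $\Psi$ is additive, since $\operatorname{Sym}(f+g)$ is the convolution of $\operatorname{Sym}(f)$ and $\operatorname{Sym}(g)$. Put
$$\Theta(L)=\Psi(L)/F\Psi(L).$$

**Lemma 4.2.** *If a map $f:k[O]\to k[O']$ of transitive permutation modules is not an isomorphism, then $\Theta(f)=0$.*

*Proof.* The space $\Theta(k[O])$ lies in degree $|O|$, so we may assume that $|O|=|O'|$. Then $\Psi(f)N_O=\lambda N_{O'}$ for some $\lambda\in k$. Let $\varepsilon:\operatorname{Sym}(k[O'])\to k$ be the algebra map sending each point of $O'$ to $1$. It passes to the Brauer quotient and gives $\lambda=\prod_{x\in O}\varepsilon(f(x))$. If $\lambda\ne0$, the image of $f$ is not contained in the unique maximal submodule of $k[O']$. Then $f$ is onto, and hence bijective. ∎

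**Lemma 4.3.** *Let $(L,\phi)$ be a nilpotent pair with $L=k[X]$. Then $F-\Psi(\phi)$ is injective on $\Psi(L)$. If $\Phi(L)$ denotes its cokernel, with $p$-operation induced by $F$, then there is a natural isomorphism*
$$u(\Phi(L))\cong u(L)(P).$$

*Proof.* The operator $\Psi(\phi)$ is nilpotent and commutes with $F$. So for large $j$,
$$(F-\Psi(\phi))^{p^j}=F^{p^j}. \tag{4.1}$$
Thus $F-\Psi(\phi)$ is injective, and its cokernel has the same dimension $|X/P|$ as that of $F$.

On $u(L)$ the $p$th power map equals the algebra map $u(\phi)$. The natural map $\Psi(L)\to u(L)(P)$ therefore factors through $\Phi(L)$ and extends to an algebra map from $u(\Phi(L))$. The target has as a basis the monomials in the $N_O$ with exponents less than $p$. So the map is onto, and both sides have dimension $p^{|X/P|}$. ∎

*Proof of Proposition 4.1.* Let $L$ be the augmentation ideal of $u(M)$, with the $p$th power map as its endomorphism. This is a nilpotent pair containing $M$. It is a permutation module, being a summand of $u(M)$. Put $M'=L/M$, and consider the equivariant algebra map
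$$u(L)\to u(M)\otimes u(M'),\qquad y\mapsto y\otimes1+1\otimes\bar y\quad(y\in L). \tag{4.2}$$
Its image contains $M\otimes1$, hence $u(M)\otimes1$, and hence $1\otimes M'$. So it is onto, and it is bijective by dimension. It identifies the map $u(M)\to u(L)$ with the inclusion of the first factor, and $u(L)\to u(M')$ with the map induced by the augmentation of the first factor. Both maps therefore split over $k[P]$, and $u(M')$ is a permutation module.

Iterating gives exact sequences of nilpotent pairs
$$0\to M^i\to L^i\to M^{i+1}\to0\qquad(i\geq0,\ M^0=M).$$
Splice them into a complex $(L^\bullet,\delta)$ of permutation modules with $H^0(L^\bullet)=M$.

Put $e_i=\dim u(M^i)(P)$. By (4.2) and Lemma 4.3,
$$p^{\dim\Phi(L^i)}=e_ie_{i+1}.$$
The map $u(\delta^i)$ is a split surjection onto $u(M^{i+1})$ followed by a split injection, so $u(\delta^i)(P)$ has rank $e_{i+1}$. By Lemma 4.3 this rank is also $p^{\operatorname{rank}\Phi(\delta^i)}$. Hence for $i\geq1$,
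$$\dim\Phi(L^i)=\operatorname{rank}\Phi(\delta^{i-1})+\operatorname{rank}\Phi(\delta^i).$$
That is, $H^i(\Phi(L^\bullet))=0$ for $i\ge1$.

The long exact sequence in cohomology shows that $F-\Psi(\phi)$ is surjective on $H^i(\Psi(L^\bullet))$ for $i\ge1$. By (4.1), so is $F$. But $F$ strictly raises degrees on this positively graded space, so the space is zero. A second long exact sequence gives $H^1(\Theta(L^\bullet))=0$.

Now decompose the terms of $L^0\to L^1\to L^2$ into transitive permutation modules. Whenever a component of a differential is an isomorphism, split off the corresponding contractible summand. After finitely many steps we reach a homotopy equivalent complex $T^0\to T^1\to T^2$ of permutation modules in which no component is an isomorphism. By Lemma 4.2,
$$\Theta(T^1)=H^1(\Theta(T^\bullet))=0.$$
Thus $T^1=0$, and $M\cong H^0(T^\bullet)=T^0$. ∎

## 5. *When $K$ is a permutation module*

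Write $\widetilde K=K_{\mathbf Z_p}$ and $G=G_{\mathbf Z_p}$, and recall that $I\subset\widetilde K$ is the augmentation ideal.

**Proposition 5.1.** *If $K$ is a permutation module for $P$, then $I$ and $I^2$ are permutation lattices. Thus $0\to I^2\to I\to A^*\to0$ is a short resolution.*

*Proof.* **Step 1: the lattice $I$.** Write $K=k[Z]$, and let $g\in P$. By Lemma 2.2(c) and Proposition 3.2, $\widetilde K$ is a permutation lattice for $\langle g\rangle$. The trace of $g$ on it is therefore $\dim K(\langle g\rangle)=|Z^g|$. Averaging over a subgroup $Q$ gives
$$\operatorname{rank}\widetilde K^Q=|Z/Q|=\dim K^Q.$$
So the injection $\widetilde K^Q/p\widetilde K^Q\to K^Q$ is bijective. By Lemma 2.1, $\widetilde K$ is a permutation lattice, and so is its summand $I$. Let $X$ be a permutation basis of $I$.

**Step 2: $I^2$ as a cotangent module.** We use Bégueri's embedding of $G$ in a smooth group [2, §2.2], omitting a factor $\mathbf G_m$. For a $\mathbf Z_p$-algebra $R$, let $U(R)$ be the group of linear maps $y:\widetilde K\to R$ that satisfy $y(1)=1$ and are invertible under convolution. Then $U$ is a smooth affine commutative group scheme, open in $\operatorname{Spec}\operatorname{Sym}(I)$, with identity at the origin. The ring homomorphisms form the closed subgroup $G$.

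The quotient $U'=U/G$ exists and is affine, and $U\to U'$ is finite and faithfully flat with kernel $G$; see [15, §3]. Hence $U'$ is smooth, of the same relative dimension as $U$. All these constructions are $P$-equivariant.

The cotangent modules at the identity form an exact sequence
$$\omega_{U'}\to\omega_U\to\omega_G\to0,$$
in which $\omega_U\to\omega_G$ is the projection $I\to I/I^2$. So $\omega_{U'}$ maps onto $I^2$. Both are free of rank $|X|$, since $I/I^2$ is finite, and therefore $\omega_{U'}\cong I^2$. Consequently
$$\mathfrak g:=\operatorname{Lie}(U'_k)\cong\operatorname{Hom}(I^2,k).$$

**Step 3: nilpotence.** On $\Gamma_k$, multiplication by $p$ is the $n$th power of Frobenius, so Verschiebung is the $(n-1)$st power. Since $n\geq2$, Verschiebung is nilpotent on $G_k$. Equivalently, the convolution algebra $\operatorname{Hom}_k(K,k)$ has nilpotent augmentation ideal. Thus $U_k$ is unipotent, and is the whole affine space $\operatorname{Spec}k[y_x:x\in X]$. Its quotient $U'_k$ is also unipotent and commutative. Hence $\mathfrak g$ is an abelian Lie algebra with nilpotent $p$-operation, that is, a nilpotent pair.

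**Step 4: the algebra $u(\mathfrak g)$.** Let $B$ be the coordinate ring of the kernel of Frobenius on $U'_k$. It is local of dimension $p^{|X|}$, and its linear dual is naturally $u(\mathfrak g)$; see [8, I.9.6] or [5, II, §7].

The preimage of this kernel in $U_k$ is the preimage of $G_k$ under Frobenius on $U_k$. Its coordinate ring is therefore
$$D=K[y_x:x\in X]/(y_x^p-x:x\in X).$$
As a $P$-module, $D$ is the tensor product of $K$ with the span of the monomials in the $y_x$ with exponents less than $p$. So $D$ is a permutation module.

Let $B^+$ be the augmentation ideal of $B$. Restriction to $G_k$ identifies $D/B^+D$ with $K$ and sends $y_x$ to $x$. It has the equivariant linear section $s$ given by $s(1)=1$ and $s(x)=y_x$. By Nakayama's lemma the map
$$B\otimes K\to D,\qquad b\otimes z\mapsto b\,s(z),$$
is onto, and it is bijective by dimension. Since $K$ has a trivial summand, $B$ is a summand of $D$. Thus $u(\mathfrak g)$ is a permutation module. By Proposition 4.1 so is $\mathfrak g$, and hence so is its dual $I^2/pI^2$.

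**Step 5: lifting.** The Chern class of a $Q$-fixed character is $Q$-fixed. By (2.2), the map $I^Q\to(I/I^2)^Q$ is therefore onto. As $H^1(Q,I)=0$, it follows that $H^1(Q,I^2)=0$. Hence $(I^2)^Q\to(I^2/pI^2)^Q$ is onto for all $Q$, and Lemma 2.1 shows that $I^2$ is a permutation lattice. ∎

*Proof of Theorem 1.1.* The implications $(5)\Rightarrow(2)\Rightarrow(3)$ are immediate. If (3) holds, each $K^j$ is a summand of a permutation module for $P$, which gives (4). Proposition 5.1 and Lemma 2.2(a) give $(4)\Rightarrow(6)$. Corollary 3.3 gives $(6)\Rightarrow(5)$, and Lemma 2.2(b) gives $(6)\Leftrightarrow(7)$. ∎

## 6. *When $A$ is elementary abelian*

Our negative results in this section come from an identity with the same form as Borel's formula for actions on spheres. For $Q\le P$, put
$$f(Q)=\log_p|A^Q|+\log_p|(A^*)^Q|.$$

**Lemma 6.1.** *Suppose that $A$ has a short resolution over $E\cong(\mathbf Z/p)^2$. Then*
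$$f(1)-f(E)=\sum_{C}\big(f(C)-f(E)\big), \tag{6.1}$$
*where $C$ runs over the $p+1$ subgroups of order $p$.*

*Proof.* Let $\alpha:L_1\to L_0$ be the resolution. Its transpose $\alpha^t:L_0\to L_1$ is injective with cokernel $A^*$. Since $H^1(Q,L_i)=0$, the cokernels of these maps on $Q$-fixed points are $A^Q$ and $(A^*)^Q$. So $f(Q)$ is the $p$-adic valuation of the determinant of $\alpha^t\alpha$ on $W^Q$, where $W=\mathbf Q_p\otimes L_1$. The result follows from the decomposition $W/W^E=\bigoplus_CW^C/W^E$, which $\alpha^t\alpha$ preserves. ∎

**Lemma 6.2.** *For $p=2$ and $d=3$, the module $V^*$ has a short resolution in which $X_0$ and $X_1$ are the sets of points and lines of the projective plane of $V^*$.*

*Proof.* The points are the nonzero elements of $V^*$, which gives a surjection $\mathbf Z_2[X_0]\to V^*$. Let $\alpha$ send a line to the sum of its three points. This sum maps to zero in $V^*$. The matrix $\alpha^t\alpha$ has diagonal entries $3$ and all other entries $1$, so its determinant is $9\cdot2^6$. Thus $\det\alpha=\pm24$. Over $\mathbf Z_2$ the cokernel of $\alpha$ has order $8$, and so equals $V^*$. ∎

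*Proof of Theorem 1.3.* The positive assertions follow from Theorem 1.1 with Lemmas 2.2 and 6.2.

Let $p$ be odd and let $p^2$ divide $|H|$. The Sylow $p$-subgroups of $GL_3(\mathbf F_p)$ have exponent $p$, so $H$ contains a subgroup $E\cong(\mathbf Z/p)^2$. We show that (6.1) fails. We have $f(1)=6$. A subgroup $C$ of order $p$ has $f(C)=4$ if it is generated by a transvection, and $f(C)=2$ otherwise. Let $\tau$ be the number of subgroups of $E$ of the first kind.

If $\tau\le1$, then $f(E)=2$, and (6.1) reads $4=2\tau$. This is false.

If $\tau\ge2$, then $E$ is generated by commuting transvections $v\mapsto v+\lambda_i(v)a_i$, for $i=1,2$. If $a_1$ and $a_2$ are independent, commutativity forces both $\lambda_i$ to vanish on both $a_j$. So either the $a_i$ or the $\lambda_i$ are proportional, and not both, since $|E|=p^2$. In either case all nontrivial elements of $E$ are transvections and $f(E)=3$. Then (6.1) reads $3=p+1$, which is again false. ∎

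*Proof of Theorem 1.2(a).* For $n=1$ the module is $K(1)^*[V^*]$ by [13, Theorem 1.2(a)]. Let $n\ge2$. If $d\le2$ then $P$ is cyclic, and if $(p,d)=(2,3)$ then Lemma 6.2 applies. In these cases Theorem 1.1 gives the result.

Adding a trivial summand to $V$ changes neither side of (6.1). The preceding proof therefore excludes all $d\ge3$ for odd $p$. For $p=2$ it is enough to exclude $d=4$. Let $E=(\mathbf F_4,+)$ act on $V=\mathbf F_4^2$, with $a$ acting by $(x,y)\mapsto(x+ay,y)$. Then $f(1)=8$, while $f(Q)=4$ for every nontrivial $Q\le E$. So (6.1) fails. ∎

## 7. *The grading*

Suppose that $A^*$ has a short resolution as in Proposition 3.2. For $Q\le P$, put
$$h_Q(t)=\sum_j\dim K^j(Q)\,t^j\ \in\ \mathbf Z[t]/(t^{q-1}-1).$$
The coefficient of $t^j$ counts the $Q$-fixed points in a permutation basis of $K^j$. By Burnside's theorem on marks, the following formulae determine every $K^j$ as a $P$-module.

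**Proposition 7.1.** *We have $h_Q(1)=|(A^*)^Q|\,|A^Q|^{n-1}$. For a complex $(q-1)$st root of unity $\zeta\ne1$,*
$$h_Q(\zeta)=\frac{\prod_{O\in X_1/Q}(1-\zeta^{|O|})}{\prod_{O\in X_0/Q}(1-\zeta^{|O|})}.$$

*Proof.* The first formula follows from Corollary 3.3. For the second, let $S$ be the power series ring of Proposition 3.2. Compute the graded Euler characteristic of $\operatorname{Tor}^S(K(Q),k)$ from the Koszul resolution of $k$, and again from that of $K(Q)$. This gives
$$h_Q(t)\prod_{O\in X_0/Q}(1-t^{|O|})=\prod_{O\in X_1/Q}(1-t^{|O|}).$$
Each $|O|$ is prime to $q-1$, so neither product vanishes at $\zeta$. ∎

*Proof of Theorem 1.2(b).* By [13, Theorem 1.1(a), (b), (e)], condition (1) fails for odd $p$, holds for $p=2$ and $n=1$, and holds for $p=d=2$ exactly when $n$ is odd. For $p=2$ and $d=1$ the group is trivial. In view of part (a), it remains to disprove (1) when $p=2$, $d=3$ and $n\ge2$.

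The dihedral group $P$ contains two Klein four-groups. One of them, $E$, has orbits of sizes $1,1,1,4$ on the points of Lemma 6.2 and $1,2,2,2$ on the lines. For the other, $E'$, the two lists are exchanged. Proposition 7.1 gives
$$h_E(1)=2q,\qquad h_{E'}(1)=q^2/2,\qquad h_E(\zeta)=h_{E'}(\zeta)^{-1}=\frac{(1+\zeta)^2}{1+\zeta^2}.$$
Comparing values at the $(q-1)$st roots of unity, we obtain
$$h_E(t)=(1+t)^2\sum_{i=0}^{q/2-1}t^{4i},\qquad h_{E'}(t)=(1+t^2)\Big(\sum_{i=0}^{q/2-1}t^{2i}\Big)^2. \tag{7.1}$$
Both polynomials are monic of degree $2(q-1)$ with constant term $1$. Neither has a term in $t^{q-1}$, because $q-1\equiv3\pmod 4$. Hence
$$\dim K^0(E)=\dim K^0(E')=2.$$

Suppose that $GL(V)$ permutes a homogeneous basis of $K$, and let $Z$ be its part in degree zero. Then $|Z^E|=|Z^{E'}|=2$. Also $Z^P\ne\emptyset$, since the element $1$ spans a trivial summand of $K^0$. An action on two points that fixes one of them is trivial, so
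$$Z^E=Z^P=Z^{E'}.$$
This pair of points is stable under the normalizers of $E$ and $E'$. These are the two maximal parabolic subgroups containing $P$, and they generate $GL(V)$. An element of order seven therefore fixes both points, so its Brauer character on $K$ is at least $2$. But $K\cong k[V^*\times V^{n-1}]$, and such an element fixes only the zero vector of $V^*\times V^{n-1}$. This is a contradiction. ∎

## 8. *Examples and final remarks*

The formulae (7.1) can be compared with the computer output in [13]. For $p=2$ and $d=3$, Proposition 7.1 gives $h_P=1+\sum_{j=0}^{q-2}t^j$. The multiplicity of $k[P/E]$ in $K^j$ is the coefficient of $t^j$ in $(h_E-h_P)/2$, and similarly for $E'$. For $n=3$ and $j=0,\dots,6$, these multiplicities are $0,1,1,0,0,1,1$ and $0,3,1,2,2,1,3$. They agree with columns $P_7$ and $P_6$ of [13, Table 8.2].

Following Kuhn's character calculation [11], Leary and Schuster compare $K$ with $k[(V^*)^n]$. For $d=2$ we have $V\cong V^*$ as $SL(V)$-modules. So Theorem 1.2(a) extends their $SL(V)$-isomorphism [13, Theorem 1.2(c)] from $p=3$ and $n\le3$ to all $p$ and $n$. In general the distinction between $V$ and $V^*$ matters. For $(p,d)=(2,3)$ and $n\ge2$, the module $K$ is a permutation module but is not $k[(V^*)^n]$, since their Brauer quotients at $E$ have dimensions $2q$ and $q^2$.

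The criterion can fail even when $A$ is cyclic. For $A=\mathbf Z/8$ and $E=\operatorname{Aut}(A)$, the two sides of (6.1) are $4$ and $2$. Thus $K(n)^*(B\mathbf Z/8)$ is not a permutation module for its automorphism group $E$ for any $n\geq2$.

Finally, nilpotence cannot be dropped from Proposition 4.1. If $\phi$ is the identity, then $u(M)$ is the algebra of functions on the finite set $M^*$, and is a permutation module for every $M$. This is why the argument of Section 5 imposes no condition at height one.

## References

[1] D. Bayer and B. Sturmfels. Cellular resolutions of monomial modules. *J. Reine Angew. Math.* **502** (1998), 123–140.

[2] L. Bégueri. Dualité sur un corps local à corps résiduel algébriquement clos. *Mém. Soc. Math. France (N.S.)* **4** (1980).

[3] S. Bouc. Résolutions de foncteurs de Mackey. *Proc. Sympos. Pure Math.* **63** (1998), 31–83.

[4] M. Broué. On Scott modules and $p$-permutation modules: an approach through the Brauer morphism. *Proc. Amer. Math. Soc.* **93** (1985), 401–408.

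[5] M. Demazure and P. Gabriel. *Groupes algébriques I* (Masson, 1970).

[6] S. Endo and T. Miyata. On a classification of the function fields of algebraic tori. *Nagoya Math. J.* **56** (1975), 85–104.

[7] M. J. Hopkins, N. J. Kuhn and D. C. Ravenel. Generalized group characters and complex oriented cohomology theories. *J. Amer. Math. Soc.* **13** (2000), 553–594.

[8] J. C. Jantzen. *Representations of algebraic groups*, 2nd edition (Amer. Math. Soc., 2003).

[9] I. Kriz. Morava K-theory of classifying spaces: some calculations. *Topology* **36** (1997), 1247–1273.

[10] I. Kriz and K. P. Lee. Odd-degree elements in the Morava $K(n)$ cohomology of finite groups. *Topology Appl.* **103** (2000), 229–241.

[11] N. J. Kuhn. The Morava K-theories of some classifying spaces. *Trans. Amer. Math. Soc.* **304** (1987), 193–205.

[12] N. J. Kuhn. The mod $p$ K-theory of classifying spaces of finite groups. *J. Pure Appl. Algebra* **44** (1987), 269–271.

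[13] I. J. Leary and B. Schuster. On the $GL(V)$-module structure of $K(n)^*(BV)$. *Math. Proc. Cambridge Philos. Soc.* **122** (1997), 73–89; arXiv:0711.5016.

[14] P. Symonds. Permutation complexes for profinite groups. *Comment. Math. Helv.* **82** (2007), 1–37.

[15] J. Tate. Finite flat group schemes. In *Modular forms and Fermat's last theorem* (Springer, 1997), 121–154.

[16] B. Torrecillas and Th. Weigel. Lattices and cohomological Mackey functors for finite cyclic $p$-groups. *Adv. Math.* **244** (2013), 533–569; arXiv:1209.1932.
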